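\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\fitt}[1]{{\bf F}(#1)}
\newcommand{\z}[1]{{\bf Z}(#1)}
\newcommand{\V}[1]{{\bf V}(#1)}
\newcommand{\N}[1]{{\bf N}(#1)}
\newcommand{\Pv}[1]{{\rm P}_{\bf v}(#1)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Setting}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the classification of finite groups\\ with a small proportion of vanishing elements}
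\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Zeng and Dolfi classified the finite groups whose proportion of vanishing elements is smaller than that of the alternating group $A_7$. We give a short proof of their theorem, based on a description of the individual vanishing elements in terms of the ring $\ZZ[e^{2\pi i/3}]$. Apart from textbook material, we use only the solvability theorem of Moret\'o and Tiep and the list of vanishing sums of at most six roots of unity. We also supply a hypothesis that is missing from the original statement.
\end{abstract}

\noindent\textbf{2020 MR Subject Classification}\quad 20C15.

\section{Introduction}

The zeros of the irreducible characters of a finite group $G$ are known as its \emph{vanishing} elements. They form a set $\V G$, of relative size
$$\Pv G=\frac{|\V G|}{|G|}.$$
By a theorem of Burnside this number is positive unless $G$ is abelian, and L.~Morotti and H.~P.~Tong-Viet \cite{MTV} found that its only values up to $\frac23$ are $0$, $\frac12$ and $\frac23$. A.~Moret\'o and P.~H.~Tiep \cite{MT} showed that $G$ is solvable whenever $\Pv G<\Pv{A_7}=\frac{1067}{1260}$. Under the same hypothesis, Y.~Zeng, D.~Yang and S.~Dolfi proved in \cite{ZYD} that the non-vanishing elements form an abelian normal subgroup, and they went on to classify the groups in question in \cite{YZD}. The purpose of this paper is to give a simpler proof of that classification.

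The statement requires some terminology from \cite{YZD}. An \emph{$\mathcal A$-group} is a solvable group with abelian Sylow subgroups. Let $H$ be cyclic of order $6$, with involution $y$, and let $U$ be an abelian $2$-group which is generated by one element as an $H$-module. Two types of such modules occur. In both, $x$ is some element of order $3$ of $H$, and $\cent Ux=1$.
\begin{description}
\item[(T1)] $U\cong C_8\times C_8$, and $aa^y=(a^4)^x$ for all $a\in U$.
\item[(T2)] $U$ has rank $4$ and $U=U_0U_1$, where $U_0\cong C_{2^n}\times C_{2^n}$ with $n\ge3$ and $U_1=[U_0,y]\cong C_4\times C_4$; moreover $[a^2,y]^x=a^{2^{n-1}}$ for all $a\in U$.
\end{description}
A module is \emph{homogeneous} of one of these types if it is a direct sum of copies of a single module of that type.

\begin{thmA}
Let $Q$ be a Sylow $2$-subgroup and $P$ a Sylow $3$-subgroup of the finite group $G$. The inequality $\Pv G<\Pv{A_7}$ holds precisely in the following cases.
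\begin{description}
\item[(a)] $G$ is an $\mathcal A$-group with $[G:\fitt G]\le6$, and $6\nmid|\fitt G/\z G|$ if $[G:\fitt G]=5$.
\item[(b)] $Q$ is nonabelian, $P$ is abelian, and there is an abelian normal subgroup $A$ of $G$ with $Q\cap A=Z_0\times D$, where $Z_0=\cent{Q\cap A}P$ is central in $G$ and $D=[Q\cap A,P]$, which satisfies one of these conditions:
\begin{description}
\item[(b1)] $|G/A|=4$ and $Q\cap A=\z Q$.
\item[(b2)] $G/A\cong S_3$ and $1\ne D=Z\times Z^x$ for some $x\in P-A$, where $Z=\cent DQ$ is elementary abelian or isomorphic to $C_4\times(C_2)^t$ with $t\ge0$.
\item[(b3)] $G/A\cong C_6$ and $1\ne D=B\times C$, where $B,C\trianglelefteq G$ and $[C,Q,Q]=1$. If $B\ne1$, then $\exp(B)>\exp(C)$, and the $G/A$-module $B$ is either homogeneous of type {\rm(T2)}, or homogeneous of type {\rm(T1)} with $C$ inverted by every element of $Q-A$.
\end{description}
\end{description}
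\end{thmA}

This is Theorem~A of \cite{YZD}, with one correction: the condition that $P$ is abelian is not stated there, although the proof there derives it in one direction and uses it in the other. Without it, the ``if'' part is false (Remark~\ref{example}).

The proof in \cite{YZD} starts from the key theorem of \cite{ZYD} and several technical lemmas of that paper. Most of its length goes into the case $[G:A]=6$, and above all into $G/A\cong C_6$, where it treats in turn cyclic modules, indecomposable modules, sums of two cyclic modules and arbitrary sums. We regard $D$ as a module over $\ZZ[\omega]$, with $\omega=e^{2\pi i/3}$, and solve the relevant equation in roots of unity once, for both groups of order $6$. For $C_6$, the outcome is that an element is non-vanishing exactly when it satisfies one of three linear equations. Since four proper submodules cannot cover more than $\frac{13}{16}$ of $D$, a single equation must hold on all of $D$, and (b3) can be read off from it. This count also means that we need not know beforehand that the non-vanishing elements form a subgroup. No result of \cite{ZYD} or \cite{YZD} is assumed, and the main theorem of \cite{ZYD} comes out as a by-product. Some elementary steps do follow those papers, and we say so where they occur.

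Section~2 contains the two quoted results and some basic lemmas. Section~3 deals with modules for the groups of order $6$, and Theorem~A is proved in Section~4. Groups and $H$-modules are finite, and character-theoretic notation is as in \cite{Isaacs}.

\section{Preliminaries}

Put $\N G=G-\V G$. If $L\trianglelefteq G$, then inflation of characters shows that $\N G$ maps into $\N{G/L}$. In particular, $\Pv{G/L}\le\Pv G$. Here are the two results that we quote.

\begin{thm}[\cite{MT}]\label{mt}
If $\Pv G<\Pv{A_7}=\frac{1067}{1260}$, then $G$ is solvable.
\end{thm}

\begin{lem}[\cite{Mann}; see {\cite[Theorem 3.1]{PR}}]\label{roots}
Let $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/5}$. If a sum of at most six roots of unity is zero, then its terms can be partitioned into subsums, each obtained by multiplying one of the following by a root of unity:
$$1+(-1),\qquad 1+\omega+\omega^2,\qquad 1+\zeta+\zeta^2+\zeta^3+\zeta^4,\qquad \zeta+\zeta^2+\zeta^3+\zeta^4-\omega-\omega^2.$$
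\end{lem}

In particular, in such a sum of roots of unity of $2$-power order, the terms cancel in pairs.

For an $H$-module $U$, an element $a\in U$ and a character $\alpha\in\irr U$, we write
$$S_\alpha(a)=\sum_{h\in H}\alpha(a^h),$$
and we call $a$ \emph{vanishing} if $S_\alpha(a)=0$ for some $\alpha$. As for groups, a non-vanishing element has non-vanishing image in every quotient module. The two uses of the word agree (compare \cite[Lemma 2.6]{ZYD}).

\begin{lem}\label{orbit}
An element $a$ of an abelian normal subgroup $A$ of $G$ lies in $\V G$ if and only if it is a vanishing element of the $G/A$-module $A$.
\end{lem}
\begin{proof}
By Clifford's theorem, if $\chi\in\irr G$ lies over $\alpha\in\irr A$, then $\chi_A$ is a positive multiple of $S_\alpha$.
\end{proof}

The next two lemmas are of a familiar kind; the second is a special case of results of Isaacs, Navarro and Wolf \cite{INW}.

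\begin{lem}\label{comm}
Let $M,X\trianglelefteq G$ with $M\le\z X$, and let $a\in X\cap\N G$ satisfy $[a,X]\le M$. Then every $\lambda\in\irr M$ has a $G$-conjugate that is trivial on $[a,X]$.
\end{lem}
\begin{proof}
Let $\chi\in\irr G$ lie over $\lambda$. As $\chi(a)\ne0$, some irreducible constituent $\theta$ of $\chi_X$ has $\theta(a)\ne0$. Now $\theta_M$ is a multiple of a conjugate $\mu$ of $\lambda$, and $\theta(a)=\theta(a^b)=\theta(a)\mu([a,b])$ for all $b\in X$.
\end{proof}

\begin{lem}\label{central}
If $X$ is a $p$-subgroup of index at most $2$ in $G$, then $X\cap\N G\subseteq\z X$.
\end{lem}
\begin{proof}
Let $W=\la X\cap\N G\ra$. If $[W,X]\ne1$, choose a chief factor $M=[W,X]/L$ of $G$. It is central in $X/L$, so it is an irreducible $G/X$-module and has order $p$. Applying Lemma~\ref{comm} in $G/L$ to a faithful character of $M$, we get $[W,X]\le L$, a contradiction.
\end{proof}

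\section{Auxiliary results}

The following hypothesis is in force throughout this section.

\begin{hy}\label{setting}
$H$ is a group of order $6$, with elements $x$ and $y$ of orders $3$ and $2$, and $D$ is an $H$-module which is a nontrivial $2$-group with $\cent Dx=1$.
\end{hy}

We write $D$ additively, and $ya$ for $a^y$. The element $a+a^x+a^{x^2}$ is fixed by $x$, so it is zero. Thus $\omega a=a^x$ makes $D$ a module over the principal ideal domain $\cO=\ZZ[\omega]$. The map $y$ is $\cO$-linear if $H\cong C_6$, while $y(ra)=\bar r\,ya$ for $r\in\cO$ if $H\cong S_3$. The number $2$ is prime in $\cO$, and $0,1,\omega,\omega^2$ represent the elements of $\cO/2\cO=\FF_4$. If $a$ has order $o(a)=2^n$, then $\cO a\cong\cO/2^n\cO$.

Let $E=\cO[\frac12]/\cO$. All elements of $E$ of a given order generate the same $\cO$-submodule. Since $E$ is divisible, every $\cO$-linear map from an $\cO$-submodule of $D$ to $E$ extends to $D$.

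\begin{lem}\label{key}
An element $a\in D$ is vanishing if and only if, for some $f\in\Hom_\cO(D,E)$, the elements $u=f(a)$ and $v=f(ya)$ satisfy one of the following:
\begin{description}
\item[(V1)] $\{o(u),o(v)\}=\{2,4\}$;
\item[(V2)] $o(u)=2^k\ge8$, and $v=\omega^j(1\pm2^{k-2})u$ for some $j$.
\end{description}
\end{lem}
\begin{proof}
For $u\in E$, put $\varepsilon(u)=e^{2\pi i(u+\bar u)}$ and $t(u)=(\varepsilon(u),\varepsilon(\omega u),\varepsilon(\omega^2u))$. The entries of $t(u)$ are roots of unity of $2$-power order with product $1$, and multiplying $u$ by $\omega$ permutes them cyclically. Direct calculation gives
\begin{equation}\label{triple}
t(s+\tfrac\omega2)=(-z^{-2},-z,z)\qquad\text{for } s\in\ZZ[\tfrac12]/\ZZ \text{ and } z=e^{-2\pi is}.
\end{equation}
The kernel of $t$ is an $\cO$-submodule that does not contain $\frac\omega2$, so $t$ is injective. Hence $f\mapsto\varepsilon\circ f$ embeds $\Hom_\cO(D,E)$ in $\irr D$. Both groups have order $|D|$, so every character has the form $\alpha=\varepsilon\circ f$, and then $S_\alpha(a)$ is the sum of the six entries of $t(u)$ and $t(v)$.

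Suppose that this sum is zero, so that its terms cancel in pairs. The number of pairs with one term in each triple is odd. It is not $3$, because both triples have product $1$. So each triple contains a pair of opposite terms, and after cyclic shifts the triples are $(-z^{-2},-z,z)$ and $(-w^{-2},-w,w)$. Two triples of this form have total sum zero exactly when $w=\pm iz$. By \eqref{triple}, we conclude that $S_\alpha(a)=0$ if and only if, after $u$ and $v$ are multiplied by suitable powers of $\omega$,
\begin{equation}\label{solution}
u=s+\tfrac\omega2\quad\text{and}\quad v=u\pm\tfrac14\qquad\text{for some } s\in\ZZ[\tfrac12]/\ZZ.
\end{equation}

If $o(s)\le4$, then \eqref{solution} gives (V1). If $o(s)=2^k\ge8$, then $o(u)=2^k$ and $2^{k-2}u=\pm\frac14$, which gives (V2).

Conversely, (V1) and (V2) are preserved when $f$ is multiplied by an element of $\cO$ prime to $2$. Under (V2), we may therefore assume that $u=2^{-k}+\frac\omega2$, so that $v=\omega^j(u\pm\frac14)$. Under (V1), by symmetry we may assume that $u=\frac14+\frac\omega2$ and $o(v)=2$, so that $v=\omega^j\cdot\frac\omega2=\omega^j(u-\frac14)$ for some $j$. In both cases $S_\alpha(a)=0$.
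\end{proof}

\begin{lem}\label{eigen}
If $a\in D$ is non-vanishing, then $2ya=2\lambda a$ for some $\lambda\in\cO$.
\end{lem}
\begin{proof}
Otherwise there is $f\in\Hom_\cO(D,E)$ with $f(2a)=0\ne f(2ya)$. Multiplying $f$ by a power of $2$, we arrange that $f(ya)$ has order $4$. If $f(a)\ne0$, then (V1) holds. If $f(a)=0$, define $f'(b)=f(yb)$ when $H\cong C_6$, and $f'(b)=\overline{f(yb)}$ when $H\cong S_3$. Then $f'$ is $\cO$-linear, $f'(a)$ has order $4$ and $f'(ya)=0$. So (V1) holds for $f+2f'$.
\end{proof}

\subsection{$S_3$ case}

\begin{pro}\label{S3}
Let $H\cong S_3$ and $Z=\cent Dy$. Then $D=Z\oplus\omega Z$. If more than $\frac{13}{16}$ of the elements of $D$ are non-vanishing, then $|2Z|\le2$. Conversely, if $|2Z|\le2$, then all elements of $D$ are non-vanishing.
\end{pro}
\begin{proof}
The scalar $\omega^2-\omega$ has norm $3$, so it is invertible on $D$. If $z$ and $\omega z$ both lie in $Z$, then $\omega^2z=\omega z$, and so $z=0$. Also, for $a\in D$,
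$$(\omega^2-\omega)a=\omega^2(a+ya)-(\omega a+y(\omega a))\in\cO Z=Z+\omega Z.$$
Hence $D=Z\oplus\omega Z\cong\cO\otimes_\ZZ Z$, with $y$ acting by complex conjugation.

Suppose that $|2Z|>2$. Then $Z$ maps onto $C_8$ or $C_4\times C_4$, so the $H$-module $D$ maps onto $\cO/8\cO$ or $(\cO/4\cO)^2$. It suffices to show that in these two modules at most $\frac{13}{16}$ of the elements are non-vanishing. In $\cO/8\cO$, the twelve elements $a=\omega^js(\omega^2-\omega)$, with $0\le j\le 2$ and $s\in\{1,3,5,7\}$, have order $8$ and satisfy $ya=-\omega^ja$. They are vanishing by (V2) with $k=3$, and $1-\frac{12}{64}=\frac{13}{16}$. In $(\cO/4\cO)^2$, if $a$ is non-vanishing, then by Lemma~\ref{eigen} the vector $2a\in(2\cO/4\cO)^2\cong\FF_4^2$ lies on one of the three lines that are stable under conjugation. These lines contain only $10$ of the $16$ vectors.

If $|2Z|\le2$, then $4D=0$, so (V2) cannot occur. Moreover $2D$ is zero or a simple $\cO$-module, so $2a$ and $2ya$ generate the same $\cO$-submodule for every $a$. Hence $2u=0$ if and only if $2v=0$, and (V1) cannot occur either.
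\end{proof}

\subsection{$C_6$ case}

From now on in this section, $H\cong C_6$. If $\lambda\in\cO$ and $\lambda^2\equiv1\pmod{2^r}$ with $r\ge1$, then $\lambda-1$ and $\lambda+1$ are both divisible by $2$, but not both by $4$. Therefore
\begin{equation}\label{sqrt}
\lambda\equiv1\pmod2\qquad\text{and}\qquad\lambda\equiv\pm1\pmod{2^{r-1}}.
\end{equation}

\begin{lem}\label{elements}
An element $a\in D$ of order $2^n$ is non-vanishing if and only if one of the following holds, for some $c\in\{\omega,\omega^2\}$:
\begin{description}
\item[(N1)] $2(y-1)a=0$;
\item[(N2)] $n\ge3$ and $2(y-1)a=2^{n-1}ca$;
\item[(N3)] $n=3$ and $ya=(4c-1)a$.
\end{description}
\end{lem}
\begin{proof}
Let $a$ be non-vanishing; we may assume that $n\ge2$. By Lemma~\ref{eigen}, $ya=\lambda a+d$ with $\lambda\in\cO$ and $2d=0$. Since $y^2=1$, we have $\lambda^2\equiv1\pmod{2^{n-1}}$. If $n=2$, then \eqref{sqrt} gives (N1). So let $n\ge3$.

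Suppose first that $d\in\cO a$. Changing $\lambda$, we may take $d=0$. Then $\lambda^2\equiv1\pmod{2^n}$, so $\lambda\equiv\pm1\pmod{2^{n-1}}$. The plus sign gives (N1). With the minus sign, $\lambda\equiv4c-1\pmod8$ for some $c\in\{0,1,\omega,\omega^2\}$, and $c=0$ if $n\ge4$. Choosing $f$ with $o(f(a))=8$, we see from (V2) that $\lambda\not\equiv1\pm2\pmod8$. Thus $c\ne0,1$, and (N3) holds.

Suppose now that $d\notin\cO a$. Then $\cO a\cap\cO d=0$, so for $3\le k\le n$ we can choose $f$ such that $u=f(a)$ has order $2^k$ and $f(d)$ is any prescribed element of $\cO\,2^{k-1}u$. As $f(ya)=\lambda u+f(d)$ and (V2) must fail,
$$\lambda\not\equiv1+2^{k-2}\pmod{2^{k-1}}\qquad(3\le k\le n).$$
For $k=3$ this says that $\lambda\not\equiv-1\pmod4$. So \eqref{sqrt} yields $\lambda\equiv1+2^{n-2}c\pmod{2^{n-1}}$ with $c\in\{0,1,\omega,\omega^2\}$. The case $k=n$ excludes $c=1$, and we have (N1) or (N2).

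Conversely, in the three cases $2ya=2\lambda a$, where $\lambda$ is $1$, $1+2^{n-2}c$ and $4c-1$, respectively. Thus $2v=2\lambda u$ for every $f$, and $\lambda\equiv1\pmod2$. This rules out (V1). If (V2) holds, then $k\le n$ and $\lambda\equiv\omega^j(1+2^{k-2})\pmod{2^{k-1}}$. Reduction modulo $2$ gives $\omega^j=1$, so $\lambda-1\equiv2^{k-2}\pmod{2^{k-1}}$. This is false in cases (N1) and (N2). In case (N3) we have $k=3$ and $v=\lambda u$, so $4c-1\equiv1\pm2\pmod8$, which is false as well.
\end{proof}

\begin{pro}\label{C6}
Let $\exp(D)=2^e$. If more than $\frac{13}{16}$ of the elements of $D$ are non-vanishing, then one of the following identities holds on $D$, for some $c\in\{\omega,\omega^2\}$:
\begin{description}
\item[(I)] $2(y-1)=0$;
\item[(II)] $2(y-1)=2^{e-1}c$, where $e\ge3$;
\item[(III)] $y=4c-1$, where $e=3$.
\end{description}
Conversely, if one of them holds, then all elements of $D$ are non-vanishing.
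\end{pro}
\begin{proof}
A maximal $\cO$-submodule of $D$ has index $4$, and two distinct ones meet in a submodule of index $16$. So four proper $\cO$-submodules cover at most $\frac14+3\cdot\frac3{16}=\frac{13}{16}$ of $D$. Consequently, if the non-vanishing elements are covered by at most four $\cO$-submodules, then one of these is $D$.

For $r\in\cO$, let $K_r$ be the kernel of $2(y-1)-2^{e-1}r$, and let $\Omega<D$ be the kernel of $2^{e-1}$. By Lemma~\ref{elements}, the non-vanishing elements lie in
$$
\begin{array}{ll}
K_0 & \text{if } e\le2,\\
K_0\cup K_\omega\cup K_{\omega^2}\cup K_1 & \text{if } e=3,\\
K_0\cup K_\omega\cup K_{\omega^2}\cup\Omega & \text{if } e\ge4.
\end{array}
$$
Hence (I) or (II) holds, unless $e=3$ and $D=K_1$. In that case $2(y-1)=4$ on $D$, so a non-vanishing element of order $8$ must satisfy (N3). The non-vanishing elements then lie in
$$\Omega\cup\ker(y+1-4\omega)\cup\ker(y+1-4\omega^2),$$
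and (III) follows.

Conversely, under any of the three identities, the elements of order $2^e$ satisfy the corresponding condition of Lemma~\ref{elements}, and the other elements satisfy (N1).
\end{proof}

It remains to match these identities with the modules in (b3).

\begin{lem}\label{split}
One of {\rm(I)}, {\rm(II)}, {\rm(III)} holds if and only if $D=B\oplus C$ for $H$-submodules $B$ and $C$ with $[C,y,y]=0$, such that either $B=0$, or $\exp(B)>\exp(C)$ and $B$ is homogeneous of type {\rm(T2)}, or $\exp(B)>\exp(C)$, $B$ is homogeneous of type {\rm(T1)} and $y=-1$ on $C$.
\end{lem}
\begin{proof}
Since $(y-1)^2=-2(y-1)$, the condition $[C,y,y]=0$ says that $2(y-1)C=0$. So (I) corresponds to $B=0$. The two elements of order $3$ in $H$ act as $\omega$ and $\omega^2$, so the identities in the definitions of (T2) and (T1) are (II) and (III), respectively. Given a decomposition with $B\ne0$, the identity satisfied by $B$ also holds on $C$, because $2^{e-1}C=0$. This proves the ``if'' part.

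Assume (III), and write the $\cO$-module $D$ as $B\oplus C$, where $B$ is a direct sum of copies of $\cO/8\cO$ and $4C=0$. As $y$ is a scalar, this is a decomposition of $H$-modules. The summands of $B$ are isomorphic and of type (T1), and $y=-1$ and $2(y-1)=0$ on $C$.

Assume (II), and put $\lambda=1+2^{e-2}c$ and $\delta=y-\lambda$. Then $2\delta=0$, and $y^2=1$ gives
$$\delta^2=1-\lambda^2=2^{e-1}\eta,\qquad\text{where }\eta=-c(1+2^{e-3}c)\text{ is prime to }2.$$
Let $a\in D$ have order $2^e$. If $\delta a$ lay in $\cO a$, then it would lie in $2\cO a$, forcing $\delta^2a=0$, which is not the case. Hence
$$B_1=\cO a\oplus\cO\delta a\cong\cO/2^e\cO\oplus\cO/2\cO$$
is an $H$-submodule, and its isomorphism type depends only on $e$ and $c$. It is of type (T2), with $U_0=\cO a$ and $U_1=\cO(y-1)a$, since $(y-1)a$ has order $4$ by (II).

Choose $f\in\Hom_\cO(D,E)$ with $f(a)=2^{-e}$ and $f(\delta a)=0$. The map
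$$\varphi\colon D\to(2^{-e}\cO/\cO)\oplus(2^{-1}\cO/\cO),\qquad\varphi(b)=(f(b),f(\delta b)),$$
sends $a$ to $(2^{-e},0)$ and $\delta a$ to $(0,\eta/2)$, so its restriction to $B_1$ is bijective. Its kernel is $\delta$-invariant, as $\delta^2$ is a scalar. Thus $D=B_1\oplus\ker\varphi$ as an $H$-module. We continue to split off copies of $B_1$ until the remaining summand $C$ has exponent less than $2^e$. Then $2(y-1)C=0$ by (II).
\end{proof}

\section{Proof of the main theorem}

We return to multiplicative notation. The $p$-part of an element $a$ is denoted by $a_p$. For an abelian group $A$, we write $A_p$ for its Sylow $p$-subgroup and $A_{p'}$ for its $p$-complement. The first result is a weak form of \cite[Theorem 4.3]{ZYD}, and it is all that we need.

\begin{pro}\label{abelian}
If $G$ is solvable and $\Pv G<\frac67$, then $A=\la\N G\ra$ is an abelian normal subgroup of index at most $6$.
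\end{pro}
\begin{proof}
Clearly $A\trianglelefteq G$, and $m=[G:A]\le6$ because $|\N G|>|G|/7$. Let $G$ be a counterexample of least order. Then $A$ has abelian image in every proper quotient of $G$, so $M=A'$ is a minimal normal subgroup of $G$, say a $p$-group.

We first show that $M\le\z A$. By Clifford's theorem, $\irr M$ is a direct product of irreducible modules for the abelian group $A/M$. Choose $\lambda\in\irr M$ with a nontrivial component in each factor. An element of $A$ that fixes $\lambda$ acts trivially on each factor, so the stabilizer of $\lambda$ in $A$ is $C=\cent AM\trianglelefteq G$. If $\chi\in\irr G$ lies over $\lambda$, then every irreducible constituent of $\chi_A$ is induced from $C$, so $\chi$ vanishes on $A-C$. Hence $\N G\subseteq C$, and $C=A$.

It follows that $V=A/\z A$ is an $\FF_p$-space, and that $\lambda\mapsto\beta_\lambda$, where $\beta_\lambda(a,b)=\lambda([a,b])$, embeds $\irr M$ in the space of alternating forms on $V$. Let $\lambda\ne1$, and let $2r>0$ be the rank of $\beta_\lambda$. By Lemma~\ref{comm}, the image of $\N G$ in $V$ is covered by the radicals of the forms $\beta_\mu$, where $\mu$ runs over the at most $m$ conjugates of $\lambda$. Therefore
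$$|G|/7<|\N G|\le m|A|/p^{2r}=|G|/p^{2r},$$
so $p=2$ and $r=1$. Thus, for each $\lambda\ne1$, we have $\beta_\lambda=\ell\wedge\ell'$ for a plane $\la\ell,\ell'\ra$ in the dual space of $V$, and the radical of $\beta_\lambda$ is $\ker\ell\cap\ker\ell'$.

Any two of these planes meet nontrivially, since otherwise the sum of the two forms would have rank $4$. No $\ell\ne0$ lies in all of them, since otherwise $\ker\ell$ would contain the image of $\N G$, which generates $V$. So we can take two distinct planes, meeting in $\la\ell_1\ra$, and a third that does not contain $\ell_1$. They have the form $\la\ell_1,\ell_2\ra$, $\la\ell_1,\ell_3\ra$, $\la\ell_2,\ell_3\ra$ with $\ell_1,\ell_2,\ell_3$ independent, and a plane that meets all three lies in $W=\la\ell_1,\ell_2,\ell_3\ra$. Hence the forms $\beta_\lambda$ make up exactly $\bigwedge^2W$, and $|M|=2^3$. But $M$ is an irreducible $\FF_2[G/A]$-module, and for a group of order at most $6$ such a module has dimension $1$, $2$ or $4$. This is a contradiction.
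\end{proof}

The next two lemmas dispose of the odd primes. Their proofs are essentially those of \cite[Proposition 3.2 and Lemma 3.3]{ZYD}.

\begin{lem}\label{odd}
Let $A$ be an abelian normal subgroup of $G$ of index $m\in\{1,2,3,4,6\}$, and suppose that a Sylow $3$-subgroup $P$ of $G$ is abelian. If $a\in A$ is vanishing, then so is $a_2$. Moreover, if a Sylow $2$-subgroup $Q$ centralizes $A_2$, then $A\subseteq\N G$.
\end{lem}
\begin{proof}
Let $S_\alpha(a)=0$, and apply Lemma~\ref{roots}. If $m\in\{1,2,4\}$, then the terms cancel in pairs. If $m\in\{3,6\}$, then $a_3$ is centralized by $AP$, so the $3$-parts $\alpha(a_3^h)$ of the terms take at most two values. This excludes the second and fourth sums in Lemma~\ref{roots}, and the third cannot occur when $m\ne5$. So the terms again cancel in pairs. Taking $2$-parts, we obtain $S_\alpha(a_2)=0$.

If $Q$ centralizes $A_2$, then $a_2$ has one or three conjugates. So $S_\alpha(a_2)$ is a positive multiple of a sum of one or three roots of unity of $2$-power order, and it is not zero.
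\end{proof}

\begin{lem}\label{five}
Let $A$ be an abelian normal subgroup of index $5$ in the nonabelian $\mathcal A$-group $G$. If $6\nmid|A/\z G|$, then $A\subseteq\N G$. Otherwise, $|A\cap\N G|\le(\frac1{16}+\frac1{81})|A|$.
\end{lem}
\begin{proof}
For $g\in G-A$, the map $a\mapsto[a,g]$ shows that $A/\z G\cong[A,G]$. Suppose that $S_\alpha(a)=0$. As $a_5$ is central in $G$, the five terms have the same $5$-part, so by Lemma~\ref{roots} they split into a pair and a triple. Then $-1$ and $\omega$ are quotients of terms. Hence they lie in $\alpha([A,G])$, and $6$ divides $|[A,G]|$.

Now let $6$ divide $|[A,G]|$. By coprime action, $A$ has a quotient module $U_2\times U_3$, where $U_p$ is a nontrivial irreducible $\FF_p[G/A]$-module. The fifth cyclotomic polynomial is irreducible modulo $2$ and modulo $3$. So $|U_p|=p^4$, and on the five conjugates of a nontrivial element of $U_p$, a character can take any $p$-th roots of unity with product $1$ as its values. The values $(-1,-1,-1,-1,1)$ for $p=2$ and $(1,\omega,\omega^2,1,1)$ for $p=3$ give the sum $-1-\omega-\omega^2-1+1=0$. Thus every non-vanishing element of $U_2\times U_3$ lies in $U_2\cup U_3$.
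\end{proof}

\begin{proof}[Proof of Theorem A]
Note that $\frac56<\Pv{A_7}<\frac67$. Suppose first that $\Pv G<\Pv{A_7}$. By Theorem~\ref{mt} and Proposition~\ref{abelian}, $G$ is solvable and $A=\la\N G\ra$ is abelian of index $m\le6$. Since $\N G$ generates $A$, Lemma~\ref{central} has the following consequence: if $L\trianglelefteq G$, and $X/L$ is a $p$-subgroup of index at most $2$ in $G/L$ with $A\le X$, then $[A,X]\le L$. We use this three times.
\begin{description}
\item[(1)] If $m$ is a power of $p$, take $L=A_{p'}$ and $X=G$. We get $A_p\le\z G$.
\item[(2)] If $m=6$, take $L=A_{3'}$ and $X=AP$. We get $[A_3,P]=1$.
\item[(3)] If $m=6$, then $Q\cap A=A_2=Z_0\times D$ by coprime action, and both factors are normal in $G$ because $AP$ is. The image of $P$ is the normal Sylow $3$-subgroup of $AP/DA_{2'}$, so $L=DA_{2'}P$ is normal in $G$, and $G/L$ is a $2$-group. Taking $X=G$, we get $[Z_0,G]\le Z_0\cap L=1$.
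\end{description}
For odd $p$, the subgroup $A_p$ has index $1$ or $p$ in a Sylow $p$-subgroup of $G$, and is central in it by (1) and (2). So all Sylow subgroups of odd order are abelian.

If $Q$ is abelian, then $G$ is an $\mathcal A$-group, and $[G:\fitt G]\le6$ since $A\le\fitt G$. If this index is $5$, then $\fitt G=A$ and $|\N G|>\frac57|A|$, so $6\nmid|\fitt G/\z G|$ by Lemma~\ref{five}. Thus (a) holds.

Let $Q$ be nonabelian, so that $m$ is even and $[Q:\z Q]\ge4$. If $m$ is $2$ or $4$, then (1) forces $m=4$ and $Q\cap A=\z Q\le\z G$. As $P\le A$, we have $Z_0=Q\cap A$ and $D=1$, and (b1) holds.

Let $m=6$. By (3), $Z_0\le\z G$, and hence $D\ne1$, because $A_2$ has index $2$ in $Q$ and so is not central. Now Setting~\ref{setting} holds with $H=G/A$, where $x$ and $y$ are the images of elements of $P-A$ and $Q-A$. The module $D$ is a quotient of $A$, and $|\N G|>\frac67|A|$. So the proportion of non-vanishing elements in $D$ exceeds $\frac67>\frac{13}{16}$. If $H\cong S_3$, then Proposition~\ref{S3} gives (b2), since $|2Z|\le2$ is just the condition imposed there on $Z$. If $H\cong C_6$, then Proposition~\ref{C6} and Lemma~\ref{split} give (b3).

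\medskip
For the converse, assume (a) or (b), and in case (a) let $A$ be the abelian subgroup $\fitt G$. We show that $A\subseteq\N G$, which gives $\Pv G\le\frac56$. In case (a) this follows from Lemmas~\ref{odd} and~\ref{five}, and in case (b1) from Lemma~\ref{odd}. In cases (b2) and (b3), $D$ satisfies Setting~\ref{setting} as above. It has no vanishing elements, by Proposition~\ref{S3}, or by Lemma~\ref{split} and Proposition~\ref{C6}. Given $a\in A$, write $a_2=zd$ with $z\in Z_0\le\z G$ and $d\in D$. Then $S_\alpha(a_2)=\alpha(z)S_\alpha(d)\ne0$ for every $\alpha\in\irr A$. Since $P$ is abelian, Lemma~\ref{odd} shows that $a\in\N G$.
\end{proof}

\begin{rem}
The two halves of the proof together show that if $\Pv G<\Pv{A_7}$, then $\N G=\la\N G\ra$ is an abelian normal subgroup of some index $m\le6$, so that $\Pv G=\frac{m-1}m$. This is the main result of \cite{ZYD}.
\end{rem}

\begin{rem}\label{example}
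The condition that $P$ is abelian cannot be dropped from (b). Let $S_3$ act faithfully on $D=C_2\times C_2$ and by permuting the coordinates on $U=(C_3)^3$, and put $A=D\times U$ and $G=A\rtimes S_3$. Then $Q$ is dihedral of order $8$, $Z_0=1$, and (b2) holds with $|Z|=2$, but $P\cong C_3\wr C_3$. In the group $G/D$, of order $162$, the elements outside the image of $P$ are zeros of the irreducible character of degree $2$ of $S_3$. By Lemma~\ref{central}, the non-vanishing elements of $G/D$ therefore lie in the image of $\z P$, which has order $3$. Hence $\Pv G\ge\frac{53}{54}>\Pv{A_7}$.
\end{rem}

\end{document}
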